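\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite,amssymb,amsmath}

\begin{document}
\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\LARGE\bf The CP Phase of the Higgs--Gluon Coupling\\[2mm]
from Events with a Single Jet}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1.3cm
\begin{abstract}
The CP phase of the effective $Hgg$ vertex can be measured with only one jet
and without jet substructure. Radiation below the jet threshold polarizes the
incoming gluons and produces a parity-odd correlation between the two
components of the Higgs--jet momentum imbalance. This information adds to that
of any analysis with two or more jets. At parton level, for fixed cuts and
$\alpha_s\to0$, it exceeds it by an unbounded, though slowly growing, factor.
Within jet veto factorization, soft radiation and jet smearing cancel from the
correlation, and for a forward jet the phase follows from a ratio of measured
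distributions and one calculable sign.
\end{abstract}
\end{titlepage}

\noindent
Gluon fusion at the LHC can reveal CP violation in the coupling of a Higgs
boson $\Phi$ to top quarks, provided that the events contain enough independent
directions to form a parity-odd quantity. The usual way to obtain them is to
ask for two jets~\cite{Plehn,DelDuca}. Ref.~\cite{HKZ} found that their
azimuthal separation $\Delta\phi_{jj}$ distinguishes a scalar from a
pseudoscalar in the presence of backgrounds, and giving this angle a sign makes
it sensitive to mixtures~\cite{HKZF,KZ}. Later work has included further
jets~\cite{AAZ,Bhattacharya} and multivariate methods~\cite{Bahl}. The most
recent analysis reduces the expected error on the CP-odd Yukawa coupling from
$0.263$ to $0.210$, for $300\,{\rm fb}^{-1}$, by using all reconstructed
jets~\cite{Kafle}. All of these methods discard events with fewer than two
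jets. For one-jet events, the known CP-odd observable is an anisotropy inside a
gluon jet~\cite{Yu}, and such substructure has been regarded as
necessary~\cite{Bahl}.

Here we show that the momenta of the Higgs boson and of one jet are enough. The
missing direction is supplied by their transverse momentum imbalance, which is
correlated with the linear polarization of the incoming
gluons~\cite{Mulders,CG}. This polarization is known to affect the Higgs
$p_T$ spectrum differently for scalars and pseudoscalars~\cite{Boer11}, and it
has been proposed to probe it with forward energy flow~\cite{Guo}. Closest to
our work is Ref.~\cite{BP}, which derived the $\cos2\phi$ and $\cos4\phi$
distributions of the imbalance for a CP-even Higgs boson plus a jet. Such
parity-even harmonics are also generated by soft gluons~\cite{Hatta}. We derive
the parity-odd term, compare its statistical information with that of the
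multi-jet sample, and construct a determination of the CP phase from which the
soft gluons drop out.

For a heavy top quark, scalar and pseudoscalar Yukawa couplings $y_t$ and
$\tilde y_t$ give rise to
\begin{equation}
{\cal L}_{\rm eff}=\kappa\,\frac{\alpha_s}{12\pi v}\,\Phi
\left(\cos\alpha\;G^a_{\mu\nu}G^{a\,\mu\nu}
+\sin\alpha\;G^a_{\mu\nu}\tilde G^{a\,\mu\nu}\right),\qquad
\kappa\cos\alpha=\frac{y_t}{y_{SM}},\quad
\kappa\sin\alpha=\frac32\,\frac{\tilde y_t}{y_{SM}}\;.
\label{eq:L}
\end{equation}
The phase $\alpha$ is defined modulo $\pi$, and $\kappa$ is held fixed
throughout. Let parton 1 move along $+z$ and parton 2 along $-z$. We fix the
sign of $\alpha$ by requiring that two gluons which are linearly polarized at
azimuths $\psi_1$ and $\psi_2$ fuse with the amplitude
\begin{equation}
{\cal M}(gg\to\Phi)\propto\cos(\psi_1-\psi_2-\alpha)\;.
\label{eq:fusion}
\end{equation}
Two widely separated jets are then distributed as
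$\cos^2(\Delta\phi_{jj}-\alpha)$, as in Ref.~\cite{Kafle}.

We consider events with one anti-$k_T$ jet of radius $R$, transverse momentum
$p_T$ and rapidity $y_j$, and with no other jet above a threshold $p_v<p_T$ at
any rapidity. The Higgs momentum is assumed to be reconstructed, e.g.\ in
$\Phi\to\gamma\gamma$. With the $x$ axis along the transverse momentum of the
jet, the imbalance is
\begin{equation}
\vec q=\vec p_{T\Phi}+\vec p_{Tj}=(q_x,q_y)=q\,(\cos\phi,\sin\phi)\;.
\end{equation}
Reflection in the $x$--$z$ plane is parity followed by a rotation. It leaves
the unpolarized beams invariant and sends $q_y\to-q_y$ and $\alpha\to-\alpha$.
For $\sin2\alpha=0$, any function which is odd in $q_y$ therefore has zero
mean, to all orders in QCD and including hadronization. The same holds for all
parity conserving backgrounds. (Parity violation by the weak interactions is
neglected, as it is for the signed $\Delta\phi_{jj}$.) A non-zero
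$\langle q_xq_y\rangle$ thus signals a mixed coupling.

To calculate this correlation we need the Born processes for linearly polarized
gluons. With $\Delta y=y_j-y_\Phi$, the Higgs mass $m$, and $m_T^2=m^2+p_T^2$,
the invariants and momentum fractions are
\begin{gather}
s=(m_T+p_Te^{\Delta y})(m_T+p_Te^{-\Delta y})\;,\qquad
x_{1,2}=\left(p_Te^{\pm y_j}+m_Te^{\pm y_\Phi}\right)/E_{\rm cm}\;,\nonumber\\
t=(p_1-p_j)^2=-p_T(p_T+m_Te^{-\Delta y})\;,\qquad
u=(p_2-p_j)^2=-p_T(p_T+m_Te^{\Delta y})\;.
\label{eq:kin}
\end{gather}
The helicity amplitudes for $gg\to\Phi g$ are known~\cite{DGK}. For an outgoing
gluon of positive helicity and incoming helicities $(++)$, $(--)$, $(-+)$,
$(+-)$, their moduli are proportional to $s^2$, $m^4$, $t^2$, $u^2$, divided by
$\sqrt{stu}$. The first arises from one of the two self-dual components of
Eq.~(\ref{eq:L}) and the other three from its conjugate, so that they carry
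opposite phases $e^{\pm i\alpha}$. In terms of states of definite $J_z$, a
linear polarization is $(e^{-i\psi}|+\rangle+e^{i\psi}|-\rangle)/\sqrt2$, where
$J_z$ is the helicity of gluon 1 and minus the helicity of gluon 2. This gives
\begin{equation}
{\cal M}_+\propto\frac{
s^2e^{i(\alpha-\psi_1+\psi_2)}+m^4e^{-i(\alpha-\psi_1+\psi_2)}
+t^2e^{-i(\alpha-\psi_1-\psi_2)}+u^2e^{-i(\alpha+\psi_1+\psi_2)}}
{\sqrt{stu}}\;,\qquad {\cal M}_-={\cal M}_+^*\;.
\label{eq:amp}
\end{equation}
The relative signs are fixed as follows. For $\alpha=0$ and momenta in the
$x$--$z$ plane, the four amplitudes are real up to a common phase and have no
zeros, so their signs are constant. In the soft limit $t,u\to0$ the first two
terms must reproduce Eq.~(\ref{eq:fusion}). For $|t|,m^2\ll s$ the exchanged
gluon is polarized along $x$, and the first and last terms must combine to
$\cos(\psi_2+\alpha)$. For $|u|,m^2\ll s$ the first and third terms must
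combine to $\cos(\psi_1-\alpha)$.

For $qg\to\Phi q$ and $\alpha=0$, the quark current is contracted with
$V=(p_2\cdot k)\,\varepsilon-(\varepsilon\cdot k)\,p_2$, where $k=p_1-p_j$ and
$\varepsilon$ is the gluon polarization. One has $V\cdot k=0$,
$V^2=-(s+u)^2/4$ and $(V\cdot p_1)^2=\frac14s^2p_T^2\cos^2\psi_2$, with
$p_T^2=tu/s$. The sum over quark spins is thus proportional to
\begin{equation}
\frac{2(V\cdot p_1)(V\cdot p_j)-V^2\,p_1\cdot p_j}{t^2}
=\frac{s^2+u^2-2su\cos2\psi_2}{-8t}\;.
\end{equation}
A duality rotation of the field strength of an on-shell gluon rotates its
polarization, so general $\alpha$ is obtained by $\psi_2\to\psi_2+\alpha$.

Let the gluons now have degrees of linear polarization $P_1$ and $P_2$ along a
common azimuth $\psi$. Each term which depends on $\psi_i$ is then multiplied
by $P_i$. The squared matrix element in channel $c$ becomes $H_c\,h_c(\psi)$,
with
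\begin{align}
h_c(\psi)=1&+P_1\left[A_1\cos(2\psi-2\alpha)+A_1'\cos2\psi\right]
+P_2\left[A_2\cos(2\psi+2\alpha)+A_2'\cos2\psi\right]\nonumber\\
&+P_1P_2\left[D\cos2\alpha+D'\cos4\psi\right],
\label{eq:h}
\end{align}
and with the coefficients of Table~\ref{tab}. The unpolarized terms $H_c$ are
those of Ref.~\cite{Ellis} and do not depend on $\alpha$. The parity-odd part
of Eq.~(\ref{eq:h}) is $\sin2\alpha\,\sin2\psi\,(P_1A_1-P_2A_2)$. It needs only
one polarized gluon and is present for quark jets as well as gluon jets.

\begin{table}[htb]
\caption{Born terms, up to a common factor, and analyzing powers of
Eq.~(\ref{eq:h}). Here $U=m^8+s^4+t^4+u^4$, and $q$ stands for a quark or an
antiquark.}
\label{tab}
\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
partons 1,\,2 & $H_c$ & $A_1$ & $A_2$ & $A_1'$ & $A_2'$ & $D$ & $D'$\\
\hline\hline
$gg$ & $C_A\dfrac{U}{stu}$ & $\dfrac{2s^2t^2}{U}$ & $\dfrac{2s^2u^2}{U}$ &
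$\dfrac{2m^4u^2}{U}$ & $\dfrac{2m^4t^2}{U}$ & $\dfrac{2m^4s^2}{U}$ &
$\dfrac{2t^2u^2}{U}$\\
$qg$ & $C_F\dfrac{s^2+u^2}{-t}$ & 0 & $\dfrac{-2su}{s^2+u^2}$ & 0&0&0&0\\
$gq$ & $C_F\dfrac{s^2+t^2}{-u}$ & $\dfrac{-2st}{s^2+t^2}$ & 0 & 0&0&0&0\\
$q\bar q$ & $2C_F^2\dfrac{t^2+u^2}{s}$ & 0&0&0&0&0&0\\[2mm]
\hline
\end{tabular}
\end{center}
\end{table}

The polarization is generated by the radiation which causes the imbalance. When
an incoming parton $i$ produces a gluon with momentum fraction $z$ and
transverse direction $\hat k$, the splitting kernel is a matrix in the
polarization indices~\cite{CS,CG},
\begin{equation}
\frac12\left[P_{gi}(z)\,\delta^{mn}
+2C_i\,\frac{1-z}{z}\left(2\hat k^m\hat k^n-\delta^{mn}\right)\right].
\label{eq:kernel}
\end{equation}
Here $P_{gi}$ is the usual splitting function, $C_g=C_A$ and $C_q=C_F$. This
provides a check of Table~\ref{tab}. For $t\to0$, with $z=m^2/s$, the entries
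$A_2$ tend to $(1-z)^2/(1-z+z^2)^2$ and $2(1-z)/[1+(1-z)^2]$, which are the
ratios of the two coefficients in Eq.~(\ref{eq:kernel}) for $i=g$ and
$i=q$.\footnote{For $\alpha=0$ our $gg$ coefficients reproduce the double
polarization terms of Ref.~\cite{BP} and, at $t=u$, its $\cos2\phi$ term. For
$t\neq u$, agreement requires $\hat u^2\to\hat t^2$ in the second term of the
numerator in Eq.~(21) of the arXiv version of that paper. The collinear check
supports the form given here.}
Folding the polarized term with the parton densities defines the positive
function
\begin{equation}
K(x)=\frac1{f_g(x)}\int_x^1dz\,\frac{1-z}{z^2}
\Big[C_Af_g(x/z)+C_F\sum_{q,\bar q}f_q(x/z)\Big].
\label{eq:K}
\end{equation}

Consider first order $\alpha_s^4$, the lowest order for $\Phi jj$ production.
An event with $0<q<p_v$ then contains a second parton, of transverse momentum
$-\vec q$, which lies outside the jet and below threshold. For $q\ll p_T$ this
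parton is soft or collinear to a beam. Soft emission multiplies the unpolarized
Born term and is independent of $\alpha$. Collinear emission follows from
Eqs.~(\ref{eq:h}) and (\ref{eq:kernel}) with $\psi=\phi$. In a small bin of
$p_T$, $y_j$ and $y_\Phi$ which contains $N_B$ events at Born level, one finds
\begin{gather}
dN=N_B\,\frac{\alpha_s}{2\pi}\,\frac{dq^2}{q^2}\,\frac{d\phi}{2\pi}\;\rho\;,
\nonumber\\
\rho=\bar C\,L+r(\phi)+2\Lambda_1\cos(2\phi-2\alpha)
+2\Lambda_2\cos(2\phi+2\alpha)\;,\qquad \Lambda_i=K(x_i)\,\bar A_i\;,
\label{eq:rho}
\end{gather}
up to terms which vanish like a power of $q/p_T$. Here $L=\ln(s/q^2)$, a bar
denotes the average over channels, and $C$ is the sum of the Casimirs of the
two incoming partons. The logarithm arises because each of them emits soft
gluons with density $(\alpha_sC_i/\pi)\,dy\,dq^2/q^2$ over a rapidity range
$L/2+O(1)$. The function $r(\phi)$ collects the remaining soft and unpolarized
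collinear terms and the $A_i'$ terms. It is even in $\phi$ and independent of
$\alpha$. It is also bounded, since the jet cone removes the only collinear
singularity at finite rapidity.

The one-jet and multi-jet samples can now be compared. For Poisson distributed
events with density $\nu$ in the measured variables, the best attainable
variance of an unbiased estimate of $\alpha$ is $1/I$, where
$I=\int(\partial_\alpha\nu)^2/\nu$ is the Fisher information~\cite{Brehmer}.
The information of disjoint samples is additive. Every amplitude is linear in
$\cos\alpha$ and $\sin\alpha$, and hence
$\partial_\alpha{\cal M}(\alpha)={\cal M}(\alpha+\pi/2)$. Since $\nu$ is a sum
of $|{\cal M}|^2$ with non-negative weights, the Cauchy--Schwarz inequality
gives $(\partial_\alpha\nu)^2\le4\,\nu(\alpha)\,\nu(\alpha+\pi/2)$. For the
$N_{\ge2}$ signal events with at least two jets above $p_v$ this implies
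\begin{equation}
I_{\ge2}(\alpha)\le4\,N_{\ge2}(\alpha+\pi/2)=O(\alpha_sN_B)\;.
\label{eq:ceiling}
\end{equation}
The bound holds for any observable, including matrix element and machine
learning discriminants, and backgrounds only lower the left-hand side. For the
one-jet sample, Eq.~(\ref{eq:rho}) gives
\begin{equation}
\partial_\alpha\rho=4(\Lambda_1-\Lambda_2)\cos2\alpha\,\sin2\phi
-4(\Lambda_1+\Lambda_2)\sin2\alpha\,\cos2\phi\;,\qquad
\frac1\rho=\frac1{\bar CL}+O(L^{-2})\;.
\end{equation}
Integrating $(\partial_\alpha\rho)^2/\rho$ over a window $q_0<q<p_v$, we obtain
\begin{equation}
I_1(q_0)=\frac{4\alpha_sN_B}{\pi\bar C}
\left\{\left[(\Lambda_1-\Lambda_2)^2\cos^22\alpha
+(\Lambda_1+\Lambda_2)^2\sin^22\alpha\right]\ln\ln\frac{s}{q_0^2}
+O(1)\right\},
\label{eq:I1}
\end{equation}
where the remainder stays bounded as $q_0\to0$. The square bracket is at least
$(\Lambda_1-\Lambda_2)^2$. This is positive for a sufficiently forward jet,
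where $\Lambda_1\to0$ and $\Lambda_2\to K(x_2)$. For every fixed $q_0$, higher
orders are negligible as $\alpha_s\to0$, and the information $I_1$ of the full
one-jet sample is at least $I_1(q_0)$. Since $q_0$ is arbitrary,
Eqs.~(\ref{eq:ceiling}) and (\ref{eq:I1}) imply
\begin{equation}
\lim_{\alpha_s\to0}\;\frac{I_1}{I_{\ge2}}=\infty
\qquad\mbox{for every }\alpha\;,
\label{eq:limit}
\end{equation}
at parton level and for fixed cuts and parton densities.

The same is true for the test of $\alpha=0$ against $\alpha=\pi/2$ which was
studied in Ref.~\cite{HKZ}. Its power is measured by the squared Hellinger
distance $\int(\sqrt{\nu(0)}-\sqrt{\nu(\pi/2)})^2$. For the multi-jet sample
this is at most $N_{\ge2}(0)+N_{\ge2}(\pi/2)$. In the one-jet window
$\rho(0)-\rho(\pi/2)=4(\Lambda_1+\Lambda_2)\cos2\phi$, and the distance grows
as $\alpha_sN_B(\Lambda_1+\Lambda_2)^2\ln\ln(s/q_0^2)/(\pi\bar C)$. Neither
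result uses the interior of the jet. At this order the observable of
Ref.~\cite{Yu} probes a different region of the two-parton phase space, and its
information adds to ours.

The growth in Eq.~(\ref{eq:I1}) is very slow. At the physical coupling it is
cut off by multiple emission, once $\alpha_sL^2\sim1$, and by the jet energy
resolution. Equation~(\ref{eq:limit}) therefore does not mean that one-jet
events dominate at the LHC, and we need observables which survive both effects.
We use the factorization of the vetoed cross section in Eq.~(2.12) of
Ref.~\cite{Cal}. It states that, up to corrections of order $p_v/p_T$ and
$R^2$, the cross section in each channel is the product of a hard function, two
beam functions, and functions which describe the jet and the soft radiation. As
in that work, Glauber exchange with spectator partons~\cite{CQ} is neglected.
This is an assumption in all that follows, but it was not needed for
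Eq.~(\ref{eq:limit}).

The product form arises because the veto acts separately on the radiation in
each sector. Since $-\vec q$ is the sum of all transverse momenta outside the
jet, the weight $e^{i\vec b\cdot\vec q}$ has the same property. It has been
used for boson plus jet production in Refs.~\cite{Chien19,Chien20,Buonocore},
and together with a jet veto in Ref.~\cite{Monni}. With this weight a gluon
beam function becomes a matrix in the polarization indices. Parity and
rotational invariance restrict it to the form
$\frac12B\,[\delta^{mn}+P\,(2\hat b^m\hat b^n-\delta^{mn})]$, where $B$ and $P$
are real and depend on $\vec b$ only through its length. The polarization of an
outgoing gluon does not enter, because for $R\ll1$ the weight does not depend
on the azimuth around the jet axis. The three hard partons have a single color
structure. The expected sum of $e^{i\vec b\cdot\vec q}$ over the events in a
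bin is thus
\begin{equation}
W(\vec b)=\sum_c{\cal H}_c\,B_1^c(x_1,b)\,B_2^c(x_2,b)\,S_c(\vec b)\,h_c(\psi)\;,
\qquad \vec b=b\,(\cos\psi,\sin\psi)\;,
\label{eq:W}
\end{equation}
with $P_i=P(x_i,b)$ in Eq.~(\ref{eq:h}). The factor ${\cal H}_c$ is $H_c$ times
the flux and the helicity independent Sudakov factor of the hard function. We
keep the analyzing powers at tree level, which neglects $O(\alpha_s)$
corrections without large logarithms.

The function $S_c$ contains the jet and all soft radiation, including
non-global logarithms. We will not need to calculate it. It depends on the jet
momentum but not on $\alpha$ or $y_\Phi$, and by parity it is even in $b_y$.
Any additive error on $\vec q$ which has these properties and is independent of
the radiation along the beams multiplies $S_c$ by its characteristic function.
To the extent that jet mismeasurement and pile-up are of this type, they are
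included in $S_c$ as well.

The ratio $P$ is free of Sudakov logarithms, since the polarized and
unpolarized beam functions evolve in the same way~\cite{Chien20}. The Fourier
transform of Eq.~(\ref{eq:kernel}) gives its lowest order,
\begin{equation}
P(x,b)=-\frac{\alpha_s}{\pi}K(x)\int_0^{p_v^2}\frac{dk^2}{k^2}\,J_2(bk)
=-\frac{\alpha_s}{\pi}K(x)\left[1-\frac{2J_1(bp_v)}{bp_v}\right].
\end{equation}
At any order the veto makes the moments of $\vec q$ finite, so that the beam
function is smooth at $\vec b=0$. We can therefore define $\omega(x)$ by
\begin{equation}
P(x,b)=-\frac{b^2}{8}\,\omega(x)+O(b^4)\;,\qquad
\omega(x)=\frac{\alpha_s(p_v)}{\pi}\,K(x)\,p_v^2\,\left[1+O(\alpha_s)\right].
\label{eq:omega}
\end{equation}

The simplest observable is the complex moment
$Z=\langle(q_x+iq_y)^2\rangle$. It is obtained by applying
$-(\partial/\partial b_x+i\,\partial/\partial b_y)^2$ to $W(\vec b)/W(0)$ at
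$\vec b=0$. This derivative annihilates $b^2$, and with it the variation of the
$B_i$. It gives a real number when acting on $S_c$, which is even in $b_y$, and
it maps $b^2\cos(2\psi+\chi)$ to $-4e^{-i\chi}$. There are no cross terms,
because $B_i$ and $h_c$ have no terms linear in $\vec b$. With
$\omega_i=\omega(x_i)$ it follows that
\begin{equation}
Z=Z_S+\frac{\omega_1}{2}\left(\bar A_1e^{2i\alpha}+\bar A_1'\right)
+\frac{\omega_2}{2}\left(\bar A_2e^{-2i\alpha}+\bar A_2'\right),
\label{eq:Z}
\end{equation}
where $Z_S$ is real and the bars now refer to the channel fractions of the
vetoed sample. The imaginary part is
\begin{equation}
\langle q_xq_y\rangle=\frac14\,\sin2\alpha\,
\left(\omega_1\bar A_1-\omega_2\bar A_2\right).
\label{eq:cov}
\end{equation}
For given channel fractions, soft radiation and smearing neither contribute to
this correlation nor dilute it. They only increase its variance. The
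correlation changes sign when the beams are exchanged, so events with forward
and backward jets must be combined with opposite signs.

Equation~(\ref{eq:cov}) gives a lower bound on the gain at finite coupling. For
any observable $O$, the Cauchy--Schwarz inequality reads
$I\ge(\partial_\alpha\!\int O\nu)^2/\!\int O^2\nu$. We take $O=q_xq_y$ and add
the multi-jet sample. At the Standard Model point $\alpha=0$ the total
information then obeys
\begin{equation}
I\;\ge\;I_{\ge2}+\frac14\sum_{\rm bins}
\frac{N_1^2\left(\omega_1\bar A_1-\omega_2\bar A_2\right)^2}
{N_1\langle q_x^2q_y^2\rangle
+N_{\rm bkg}\langle q_x^2q_y^2\rangle_{\rm bkg}}\;,
\label{eq:gain}
\end{equation}
where $N_1$ and $N_{\rm bkg}$ are the numbers of one-jet signal and background
events in a bin. The denominator can be taken from data. The gain is strictly
positive, however $I_{\ge2}$ is extracted. Nuisance parameters which conserve
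parity do not reduce it, because $\partial_\alpha\nu$ is odd under the
reflection while their derivatives are even.

So far the size of the polarization has to be taken from theory, and
Eq.~(\ref{eq:cov}) cannot tell $\alpha=0$ from $\alpha=\pi/2$. Both limitations
disappear for a forward jet, i.e.\ for small
$\delta=(m_T/p_T)\,e^{-\Delta y}$. Equation~(\ref{eq:kin}) gives
\begin{equation}
-\frac us=\frac1{1+\delta}\;,\qquad -\frac ts\le\delta\;,\qquad
\frac{m^2}{s}\le\delta\;,\qquad t=-p_T^2(1+\delta)\;,\qquad
x_1=\frac{p_Te^{y_j}}{E_{\rm cm}}(1+\delta)\;.
\end{equation}
According to Table~\ref{tab}, the $gq$ and $q\bar q$ channels are then
suppressed by $O(\delta)$. In both the $gg$ and $qg$ channels
$A_2=1-O(\delta^2)$, while all other analyzing powers are $O(\delta^2)$.
Furthermore, ${\cal H}_{qg}/{\cal H}_{gg}$ becomes independent of $y_\Phi$. At
tree level it tends to $C_F/C_A$. In the Sudakov factor, $y_\Phi$ enters
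through $\ln s$ and $\ln(-u)$, whose color coefficients
${\bf T}_1\cdot{\bf T}_2={\bf T}_j\cdot{\bf T}_2=-C_A/2$ are the same in the
two channels. Up to $O(\delta)$, Eq.~(\ref{eq:W}) therefore reduces to
\begin{equation}
W(\vec b)=F(\vec b)\;G(b,y_\Phi)\,
\left[1+P(x_2,b)\cos(2\psi+2\alpha)\right].
\label{eq:fwd}
\end{equation}
Here $G={\cal H}_{gg}B_2^g$ does not depend on $\psi$. The function
$F=\sum_c({\cal H}_c/{\cal H}_{gg})B_1^cS_c$ contains the soft radiation, the
smearing and the mixture of quark and gluon jets, and it does not depend on
$y_\Phi$.

We now compare two bins with the same jet momentum but different Higgs
rapidities, and mark the second one by a prime. The function $F$ cancels in the
ratio, in the same spirit as the soft factor in Bessel weighted spin
asymmetries~\cite{BGMP}:
\begin{equation}
\frac{W(\vec b)}{W'(\vec b)}=\frac{G}{G'}\;
\frac{1+P\cos(2\psi+2\alpha)}{1+P'\cos(2\psi+2\alpha)}\;.
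\label{eq:ratio}
\end{equation}
Take $b$ small enough that $F\neq0$, $G/G'>0$ and $|P|,|P'|<1$. For $P\neq P'$
the right-hand side is a strictly monotonic function of $\cos(2\psi+2\alpha)$.
Its extrema therefore lie at $\psi=-\alpha$ and $\psi=\pi/2-\alpha$, whatever
the values of $P$ and $P'$, and the first is the minimum if $P<P'$. The
corresponding statement for the moment of Eq.~(\ref{eq:Z}) is
\begin{equation}
Z-Z'=\frac12\left[\omega(x_2)-\omega(x_2')\right]e^{-2i\alpha}\;.
\label{eq:line}
\end{equation}
As the Higgs rapidity is varied, $Z$ moves along a straight line in the complex
plane, and the direction of this line gives $\alpha$. A scalar and a
pseudoscalar move it in opposite directions along the real axis. The only
theoretical input is the sign of $\omega(x_2)-\omega(x_2')$, which follows from
Eqs.~(\ref{eq:K}) and (\ref{eq:omega}). For example, the gluon term of $K$
falls with $x$ whenever $\ln f_g$ is strictly concave in $\ln x$, because
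$f_g(x/z)/f_g(x)$ then falls with $x$ for every $z<1$.

To indicate the size of the effect, take $xf_g\propto x^{-\lambda}$ at small
$x$ and a constant ratio $\xi$ of the summed quark density to the gluon
density. Then $K=(C_A+\xi C_F)/[\lambda(\lambda+1)]$. The illustrative values
$\lambda=0.8$, $\xi=0.5$, $\alpha_s=0.14$ and $p_v=30$~GeV give
$\omega\approx100\,{\rm GeV}^2$, i.e.\
$\langle q_xq_y\rangle\approx-25\,{\rm GeV}^2\sin2\alpha$ for a forward jet.
If one assumes $\langle q_x^2q_y^2\rangle=(18\,{\rm GeV})^4$ and no background,
the gain in Eq.~(\ref{eq:gain}) is about $0.025$ per event. This is an estimate
with assumed inputs. We have performed no simulation and do not predict by how
much the error of Ref.~\cite{Kafle} will shrink. That requires realistic
backgrounds, the corrections in $p_v/p_T$ and $\delta$, and an event generator
which keeps the spin correlations of Eq.~(\ref{eq:kernel}) below the jet
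threshold.

We conclude that a second jet is not needed to determine the CP nature of the
$\Phi tt$ coupling in gluon fusion. The one-jet sample (i) provides a
parity-odd observable, Eq.~(\ref{eq:cov}), for quark and gluon jets alike,
(ii) adds to the information of any analysis with two or more jets and, at
parton level, dominates it as $\alpha_s\to0$, and (iii) yields the phase
$\alpha$ through Eq.~(\ref{eq:ratio}) or (\ref{eq:line}) for a forward jet,
within jet veto factorization, with no calculation of the soft radiation or of
the size of the gluon polarization.

\end{document}
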